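\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\BGm}{\mathrm B\mathbb G_m}
\newcommand{\T}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\KGL}{\mathrm{KGL}}
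\newcommand{\BGL}{\mathrm{BGL}_\infty}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\res}{\mathrm{res}}
\newcommand{\uu}{\mathfrak u}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\map}{map}

\begin{document}

\title[Algebraic K-theory and equivariant spherical fibrations]{Algebraic K-Theory as a Summand of Equivariant Motivic Spherical Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\Gm$-equivariant motivic $J$-homomorphism is split injective as a map of spectra. The connective algebraic K-theory of any quasi-compact quasi-separated scheme is therefore a natural direct summand of a spectrum of equivariant spherical fibrations. We deduce a split Segal--Becker theorem without $\mathbb A^1$-invariance. In $\mathbb A^1$-homotopy theory we obtain a Segal--Becker splitting of infinite loop spaces, in which loop sum is replaced by composition. No prime is inverted.
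\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction
\vskip .2cm
2. Splitting the equivariant $J$-homomorphism
\vskip .2cm
3. The Segal--Becker splittings
\vskip .2cm
4. The Tate construction and infinite projective space

\section{\bf Introduction}

Segal \cite{Seg} proved that the infinite loop map $Q(\mathbb{CP}^\infty_+)\to\Z\times\mathrm{BU}$ has a section, and Becker \cite{Beck} gave a second proof using the transfer. The section cannot be chosen to be a double loop map. In Real K-theory the section given by the transfer is not even additive: see \cite{Sch}. Joshua and Pelaez \cite{JP} proved a weak form of the theorem for algebraic K-theory. Over a perfect field, with the exponential characteristic inverted, they showed that $Q(\BGm)\to\BGL$ is surjective on maps out of compact motivic spaces. They left open the existence of a section.

We show that such results come from a splitting of \emph{spectra}, which holds for the K-theory of all schemes. The larger spectrum is built from invertible motivic spectra. It records the Thom spectrum of a vector bundle together with the action of $\Gm$ by scalars.

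Let $\MS(X)$ be the $\infty$-category of motivic spectra of Annala, Hoyois and Iwasa \cite{AHI1,AHI2}, in which $\mathbb A^1$ is not contracted. Let $\SH(X)$ be its $\mathbb A^1$-localization. Write $K$ for connective Thomason--Trobaugh K-theory, $\cL$ for the universal line bundle on $\BGm$, and $\cE\cL$ for $\cE\otimes\cL$. A vector bundle $\cE$ on $X$ determines an invertible object $S^{\cE\cL}$ of $\MS(X\times\BGm)$, with zero section
\[a_{\cE\cL}:\one\to S^{\cE\cL}.\]
This map becomes an equivalence once $a_\cL$ is inverted. Invertible objects together with such a trivialization form a connective spectrum under the tensor product. Let $\Sph(X)$ consist of those pairs that are, Zariski locally on $X$, tensor powers of $(S^\cL,a_\cL)$. The rule $\cE\mapsto(S^{\cE\cL},a_{\cE\cL})$ extends to the \emph{equivariant $J$-homomorphism} $J:K\to\Sph$: see Definition~\ref{def.J}.

In the genuine equivariant category $\SH^{\Gm}(X)$ of \cite{Ho1}, where $\Gm$ acts trivially on $X$, no trivialization has to be recorded. Let $\Lin(X)$ be the union of those components of the Picard spectrum $\pic\,\SH^{\Gm}(X)$ whose objects are, Zariski locally on $X$, tensor powers of $S^\cL$.

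\begin{theorem}\label{main.1}
(The equivariant $J$-homomorphism splits.)
\begin{enumerate}[\rm(i)]
\item For quasi-compact quasi-separated schemes $X$, the map of spectra $J:K(X)\to\Sph(X)$ has a retraction that is natural in $X$.
\item Let $S$ be regular. For smooth $S$-schemes $X$, the map of spectra $K(X)\to\Lin(X)$, $\cE\mapsto S^{\cE\cL}$, has a retraction that is natural in $X$. In particular, $K_i(X)$ is a natural direct summand of $\pi_i\,\pic\,\SH^{\Gm}(X)$ for $i\geq1$, and for vector bundles $\cE$ and $\cF$,
\[[\cE]=[\cF]\text{ in }K_0(X)\iff S^{\cE\cL}\simeq S^{\cF\cL}\text{ in }\SH^{\Gm}(X).\]
\end{enumerate}
\end{theorem}

Let $\T=\PP^1$, pointed at $\infty$. Let $\lambda:\PP^\infty_+\to\KGL$ be the map of motivic spectra that classifies $\cO(1)$. For a pointed presheaf $Y$, write $Q(Y)$ for $\Omega^\infty_\T\Sigma^\infty_\T Y$ formed in $\MS$, and $Q^{\mathbb A^1}(Y)$ for the same construction in $\SH$. The subscript $0$ denotes the components that are Nisnevich locally trivial.

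\begin{theorem}\label{main.2}
(The Segal--Becker splittings.)
\begin{enumerate}[\rm(i)]
\item Over every quasi-compact quasi-separated base, the maps of sheaves of spaces
\[Q(\PP^\infty_+)\to K\qquad\text{and}\qquad\Omega Q(\T\wedge\PP^\infty_+)\to\Omega K\]
induced by $\lambda$ have sections. The first section can be chosen to be natural on the category of all quasi-compact quasi-separated schemes.
\item Let $S$ be regular. Then $Q_0^{\mathbb A^1}(\PP^\infty_+)$ has a second structure of a sheaf of infinite loop spaces. For this structure $\lambda$ is an infinite loop map with an infinite loop section, so that
\[Q_0^{\mathbb A^1}(\PP^\infty_+)\simeq\BGL\times\mathrm{fib}(\lambda)\]
as sheaves of infinite loop spaces. If no residue field of $S$ is formally real, the same holds for $\lambda:Q^{\mathbb A^1}(\PP^\infty_+)\to\Z\times\BGL$.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. The group action is essential in Theorem~\ref{main.1}. The ordinary $J$-homomorphism sends $u\in K_1(k)$ to $\langle u\rangle\in\mathrm{GW}(k)^\times$, and so it kills all squares.

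\noindent 2. Both parts (i) concern K-theory itself, not homotopy K-theory. They apply to singular and non-reduced schemes.

\noindent 3. In Theorem~\ref{main.2}(ii) the target has its usual structure, given by direct sum. The structure on the source must be changed: see Remark~\ref{sharp}. The deloopings are with respect to $S^1$, and we make no claim about $\T$-deloopings of the second structure.

\noindent 4. The splitting asked for in \cite{JP} follows: see Corollary~\ref{cor.JP}. We do not treat the Hermitian question that is also raised there.
\end{remarks}

The approach has a topological model. Becker and Schultz \cite{BS} identified the space of stable $S^1$-equivariant self-maps of free spheres with $Q(S^1\wedge\mathbb{CP}^\infty_+)$. Mann, Miller and Miller \cite{MMM} studied its composition structure and the equivariant $J$-homomorphism into it. That this $J$-homomorphism splits Segal's map on underlying spaces is also a known idea in topology: compare \cite{CK,MaS}. Schwede \cite{Sch} constructed a Real-global section, delooped by the sign representation; the second section in Theorem~\ref{main.2}(i) is an algebraic counterpart of that delooping. Carmeli and Luecke \cite{CL} used the Euler class as a coherent trivialization in the Tate construction; see also \cite{Kam} for coherent Chern classes in the motivic setting. What we add is a retraction of spectra, and arguments that work integrally and without $\mathbb A^1$-invariance.

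\emph{The proofs run as follows.} In K-theory, the pair attached to $\cE-\cO^n$, with $\cE$ of rank $n$, becomes the rational function
\[\lambda_{-t}(\cE)/(1-t)^n,\qquad t=[\cL].\]
Its logarithmic derivative at $t=0$ is $n-[\cE]$. In section 2 we realize this logarithmic derivative as a map of spectra, by carrying out partial fractions over the sphere spectrum. This proves Theorem~\ref{main.1}. After looping once, the logarithmic derivative becomes a linear map on the Tate construction. Proposition~\ref{key} identifies that linear map with $\lambda$. We deduce Theorem~\ref{main.2} from this in section 3, and prove the proposition in section 4. The only duality theorem needed is the one for projective spaces.

\subsection{Basic assumptions and terminology}
All schemes are quasi-compact and quasi-separated. Regular schemes are noetherian, separated and of finite dimension. Unless stated otherwise, a sheaf is a Zariski sheaf with values in spaces or in connective spectra. We write $\tilde K\subset K$ for the rank zero part, so that $K\simeq\Z\times\tilde K$ as sheaves of spaces. We write $\mathbf K$ for non-connective K-theory. We use the following facts.
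\begin{enumerate}
\item[(K1)] $K$ is the sheafification of the group completion of the groupoid of vector bundles \cite{TT}.
\item[(K2)] On affine schemes, $K$ is left Kan extended from smooth $\Z$-algebras (Bhatt--Lurie; see \cite[Appendix A]{EHKSY}). So a map from $K$ to a sheaf of spaces on all schemes is the same as a map between their restrictions to $\Sm_\Z$.
\item[(K3)] For regular $S$, two pointed endomorphisms of the sheaf of spaces $K$ on $\Sm_S$ are homotopic if they agree on the presheaf $K_0$ \cite[Theorem 1.1.1]{Rio}.
\end{enumerate}

\subsection{\bf Thom spectra and the classifying stack}
The functor $X\mapsto\MS(X)$ is a Nisnevich sheaf of presentably symmetric monoidal stable $\infty$-categories with compact unit. For smooth $f$, the pull-back $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. Smooth blow-up squares become cocartesian in $\MS$. We define $\MS(X\times\BGm)$ as the limit of the categories $\MS(Y)$ over all schemes $Y\to X\times\BGm$. We omit $\Sigma^\infty_\T$ and pull-backs from the notation, and write $\Gamma(X,E)=\map_{\MS(X)}(\one,E)$. Projective bundles classify line quotients.
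\begin{enumerate}
\item[(M1)] The Thom spectrum $S^\cW=\PP(\cW\oplus\cO)/\PP(\cW)$ is invertible. It is a symmetric monoidal contravariant functor of $\cW$ with respect to surjections, naturally in the base \cite[\S\S3, 7]{AHI1}. The surjection $\cW\to0$ induces $a_\cW$.
\item[(M2)] The map $a_\cO:\one\to\T$ is null. The canonical map $\partial:\T\to\Sigma\Gm$ has a retraction. The map $\PP^\infty_+\to(\BGm)_+$ is an equivalence. See \cite[Theorems 1.4 and 1.5]{AHI1}.
\item[(M3)] If $p$ is smooth and projective, then $\Sigma^{-\Omega_p}p^*$ is left adjoint to $p_\sharp$. The counit is given by the Gysin map of the diagonal, which commutes with base change \cite[Theorem 1.1 and \S2]{AHI2}.
\item[(M4)] $\KGL$ is an $E_\infty$-ring, stable under base change, and $\Gamma(X,\KGL)=\mathbf K(X)$ as $E_\infty$-rings \cite{AI,AHI1}. The $\KGL$-module $\KGL\otimes S^\cW$ is free on a natural generator $\theta_\cW$, dual to the class of the zero section, and $a_\cW=\lambda_{-1}(\cW)\,\theta_\cW$.
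\end{enumerate}
All of this also holds for $\SH$ on smooth schemes over a regular base.

\section{\bf Splitting the equivariant $J$-homomorphism: proof of Theorem~\ref{main.1}}

\subsection{\bf Relative units}
For a map $R\to R'$ of $E_\infty$-rings, put
\[\uu(R',R)=\mathrm{cofib}(\gl R\to\gl R').\]
For an exact symmetric monoidal functor $F:\mathcal A\to\mathcal A'$, let $\pic(F)$ be the connective cover of the fiber of $\pic\,\mathcal A\to\pic\,\mathcal A'$. Its points are pairs consisting of an invertible object $M$ and an equivalence $\one\to FM$. The components with $M\simeq\one$ form the spectrum $\uu(\mathrm{End}\,\one_{\mathcal A'},\mathrm{End}\,\one_{\mathcal A})$.

The space $\Omega^{\infty+1}\uu(R',R)$ is the fiber of $\mathrm{GL}_1R\to\mathrm{GL}_1R'$. Subtracting $1$ therefore gives an inclusion of components
\begin{equation}\label{loop}
\Omega^{\infty+1}\uu(R',R)\hookrightarrow\Omega^{\infty+1}(R'/R),
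\end{equation}
which is natural in $R\to R'$. Its composite with the map from $\Omega\,\mathrm{GL}_1R'=\Omega^{\infty+1}R'$ is the projection.

\subsection{\bf The logarithmic derivative}
Let $W\subset\Z[t]$ be the multiplicative set generated either by $1-t$, or by all $1-t^n$ with $n\geq1$. Starting from monoid algebras over the sphere spectrum, define $E_\infty$-rings
\[A=\mathbb S[t^{\pm1}],\qquad B=A[W^{-1}],\qquad B^+=\mathbb S[t][W^{-1}],\qquad C=B^+\times_BB^-.\]
Here $B^-$ is defined like $B^+$, with $t^{-1}$ in place of $t$. Let $D$ be the suspension spectrum of the pointed commutative monoid $\{0,1,t\}$ with $t^2=0$. The elements of $W$ are units in $\pi_0D$, so we have ring maps $C\to B^+\to D$.

Write $A_0$, $B_0$, $B^\pm_0$ for the rings $\pi_0$, and put
\[C_0=B_0^+\cap B_0^-=\{h/g:\ h\in\Z[t],\ g\in W,\ \deg h\leq\deg g\}.\]
The leading and constant coefficients of any $g\in W$ are $\pm1$. So $A_0/g$ is spanned by the $t^i$ with $0\leq i<\deg g$, and hence $A_0+C_0=B_0$. It follows that the sequences
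\begin{equation}\label{partial}
0\to\Z\to A_0\oplus C_0\to B_0\to0,\qquad0\to C_0\to B_0^+\oplus B_0^-\to B_0\to0
\end{equation}
are exact. Since $B_0$ is torsion free, they stay exact after tensoring with any abelian group. The second sequence gives $\pi_*(R\otimes C)=R_*\otimes C_0$ for every spectrum $R$.

\begin{proposition}\label{square.zero}
For $E_\infty$-rings $R$ there is a natural equivalence of spectra $\uu(R\otimes D,R)\simeq\tau_{\geq0}R$. On underlying spaces it matches $1+ct$ with $c$.
\end{proposition}
\begin{proof}
For a pointed simplicial set $Y$, make $S^0\vee Y$ a pointed commutative monoid in which the product of any two elements of $Y$ is zero. Let $D_Y$ be its suspension spectrum, augmented by collapsing $Y$. Let $F(Y)$ be the fiber of $\gl(R\otimes D_Y)\to\gl R$. Then $F(S^0)\simeq\uu(R\otimes D,R)$.

The augmentation ideal has square zero on $\pi_0$. So subtracting $1$ gives an equivalence $\Omega^\infty F(Y)\simeq\Omega^\infty(R\otimes Y)$, natural in $Y$ and $R$. The $F(S^n)$ therefore form a spectrum object in connective spectra, whose underlying spectrum object in spaces is $R$. Since $\Omega^\infty$ induces an equivalence between these two categories of spectrum objects, $F(S^0)\simeq\tau_{\geq0}R$.
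\end{proof}

\begin{proposition}\label{excision}
Let $R\otimes A\to H$ be a map of $E_\infty$-rings, and put $H'=H\otimes_AB$. Assume that every $g\in W$ acts injectively on $H_*$, and that $R_*[t^{\pm1}]/g\to H_*/g$ is bijective. Then:
\begin{enumerate}[\rm(i)]
\item $(R\otimes C)/R\to H'/H$ is an equivalence;
\item $\uu(R\otimes C,R)\to\uu(H',H)$ is an inclusion of components.
\end{enumerate}
\end{proposition}
\begin{proof}
The map $H_*\to H'_*$ is injective by assumption, and $R_*\to R_*\otimes C_0$ is split by evaluation at $0$. By the assumptions and \eqref{partial},
\[H'_*/H_*=\colim_g\,g^{-1}H_*/H_*=(R_*\otimes B_0)/(R_*\otimes A_0)=(R_*\otimes C_0)/R_*.\]
This proves (i). It also shows that the map in (ii) is bijective on $\pi_i$ for $i\geq1$.

On $\pi_0$ that map is $(R_0\otimes C_0)^\times/R_0^\times\to(H_0')^\times/H_0^\times$. Suppose that a unit $f$ maps into $H_0^\times$. By (i), both $f$ and $f^{-1}$ lie in $R_0$. So the map is injective on $\pi_0$.
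\end{proof}

In this situation, $C\to D$ induces natural maps of spectra
\begin{equation}\label{res}
\res:H'/H\simeq(R\otimes C)/R\to R,\qquad r:\uu(R\otimes C,R)\to\tau_{\geq0}R.
\end{equation}
For $f\in R_0\otimes C_0$ we have $\res(f)=f'(0)$. If $f$ is a unit, then $r(f)=f'(0)/f(0)$. By Proposition~\ref{square.zero} and the naturality of \eqref{loop},
\begin{equation}\label{r.res}
\Omega^{\infty+1}r\ \text{ is the restriction of }\ \Omega^{\infty+1}\res,
\end{equation}
naturally in $R$ and $H$.

\subsection{\bf The $J$-homomorphism and its retraction}
Put $\cB(X)=\MS(X\times\BGm)$, and let $Z^\cW$ be the cofiber of $a_\cW$. Since $S^\cL$ is invertible, the map $a_\cL^{\otimes2}\otimes Z^\cL$ is null \cite[Proposition 2.13]{Bal}. The formal colimit $S^{\infty\cL}$ of $\one\to S^\cL\to S^{2\cL}\to\cdots$ is therefore an idempotent algebra in $\mathrm{Ind}\,\cB(X)$. Let $\cT(X)$ be its category of modules. For $M,N\in\cB(X)$ we have
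\begin{equation}\label{tate}
\map_{\cT(X)}(M,N)=\colim_n\map_{\cB(X)}(M,N\otimes S^{n\cL}).
\end{equation}

Filtered colimits commute with finite limits, so the spectra \eqref{tate} satisfy Zariski descent in $X$. Applied to the endomorphisms of a cofiber, this shows that being an equivalence in $\cT(X)$ is a local property of maps between such objects. Two things follow. First,
\[\cP(X)=\pic(\cB(X)\to\cT(X))\]
is a sheaf. Second, $a_{\cE\cL}$ is an equivalence in $\cT(X)$ for every vector bundle $\cE$ on $X$, since this holds for trivial bundles.

\begin{definition}\label{def.J}
By (M1), $\cE\mapsto(S^{\cE\cL},a_{\cE\cL})$ is symmetric monoidal. By (K1) it extends to a map of sheaves of connective spectra $J:K\to\cP$. Let $\Sph\subset\cP$ consist of the components that are locally of the form $J(n)$ with $n\in\Z$. Let $\Sph_0\subset\Sph$ consist of the locally trivial components.
\end{definition}

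\noindent{\bf Proof of Theorem~\ref{main.1}(i).}
Over a non-empty scheme, $J(n)$ is trivial only for $n=0$, because $\T^n\not\simeq\one$ in $\SH$ of a field when $n\neq0$. So $J$ induces an equivalence of sheaves $K/\tilde K=\Z\to\Sph/\Sph_0$. Hence $\Sph$ is the pushout of
\[K\leftarrow\tilde K\to\Sph_0.\]
It is therefore enough to find a retraction of $J:\tilde K\to\Sph_0$.

Let $R=\mathbf K(X)$. Let $H$ and $H'$ be the endomorphism rings of the unit in $\KGL$-modules in $\cB(X)$ and in $\cT(X)$. The functor $n\mapsto\cL^{\otimes n}$ is symmetric monoidal, so it defines a map of $E_\infty$-rings $R\otimes A\to H$ with $t\mapsto[\cL]$. By (M2) and the projective bundle formula, $H_*=R_*[[1-t]]$. By (M4) and \eqref{tate}, $H'=H[(1-t)^{-1}]$. Thus Proposition~\ref{excision} applies, with $W$ generated by $1-t$. We obtain maps, natural in $X$,
\[\Sph_0(X)\to\pic\big(\mathrm{Mod}_{\KGL}\cB(X)\to\mathrm{Mod}_{\KGL}\cT(X)\big)\hookleftarrow\uu(R\otimes C,R)\xrightarrow{\ r\ }K(X).\]
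The middle arrow is an inclusion of components.

Let $\cP^{\rm rat}(X)\subset\Sph_0(X)$ be the preimage of these components. Every section of $\Sph_0$ is locally trivial, so the sheafification of $\cP^{\rm rat}$ is $\Sph_0$. The map $\cP^{\rm rat}\to K$ therefore extends to a map of sheaves of connective spectra
\[r:\Sph_0\to\tilde K.\]

We compute $rJ$ on vector bundles. If $\cE$ has rank $n$, then $\lambda_{-t}(\cE)/(1-t)^n$ lies in $R_0\otimes C_0$. It is a unit there, since it is congruent to $1$ modulo classes of rank zero, and these are nilpotent. Now let $\cE$ and $\cF$ have the same rank. By (M4), $J([\cE]-[\cF])$ maps to the class of the unit $\lambda_{-t}(\cE)/\lambda_{-t}(\cF)$. So it lies in $\cP^{\rm rat}(X)$, and
\[rJ([\cE]-[\cF])=[\cF]-[\cE].\]

On a regular scheme every class of rank zero has this form. By (K3), the maps $\xi\mapsto rJ(\xi-\mathrm{rk}\,\xi)$ and $\xi\mapsto\mathrm{rk}\,\xi-\xi$ are homotopic as endomorphisms of the sheaf of spaces $K$ on $\Sm_\Z$. By (K2) they are homotopic on all schemes. Thus $rJ$ is an equivalence on underlying spaces, and hence an equivalence of sheaves of connective spectra. The required retraction is $(rJ)^{-1}r$. \qed

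\subsection{\bf Genuine equivariant spectra}
Let $X$ be regular and affine. We recall the following from \cite[\S\S3, 6]{Ho1}. The category $\SH^{\Gm}(X)$ is obtained from pointed presheaves on smooth $\Gm$-schemes over $X$ by imposing Nisnevich descent and invariance under affine bundles, and then inverting representation spheres. Affine $\Gm$-schemes generate the unstable category, homotopy purity holds, and the unit is compact. By \cite{Ho2}, equivariant K-theory of smooth $\Gm$-schemes is represented by an $E_\infty$-ring $\KGL^{\Gm}$, with Thom isomorphisms as in (M4).

Let $\cT^g(X)$ be the localization of $\SH^{\Gm}(X)$ obtained by inverting $a_{\cL^{\otimes n}}$ for all $n\neq0$. As before, it is the category of modules over an idempotent algebra, which is a sequential colimit of representation spheres. The next statement is the usual description of geometric fixed points.

\begin{proposition}\label{fixed}
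The trivial action functor $\iota:\SH(X)\to\cT^g(X)$ is an equivalence.
\end{proposition}
\begin{proof}
The group $\Gm$ is linearly reductive. So $Y\mapsto Y^{\Gm}$ preserves smooth schemes, products, Nisnevich squares and affine bundles. It sends representation spheres to Thom spaces, and $a_{\cL^{\otimes n}}$ to the identity for $n\neq0$. It therefore induces a symmetric monoidal colimit-preserving functor $\Phi:\cT^g(X)\to\SH(X)$ with $\Phi\iota\simeq\mathrm{id}$.

The inclusion $Y^{\Gm}\to Y$ is a monoidal natural transformation. By the universal property of inverting spheres, $\iota\Phi\simeq\mathrm{id}$ will follow if this inclusion is an equivalence in $\cT^g(X)$ for all smooth affine $Y$.

Suppose that $U$ has an invertible function of non-zero weight. Then $U_+\otimes a_{\cL^{\otimes n}}$ is null for some $n\neq0$, so $U_+$ vanishes in $\cT^g(X)$. By Mayer--Vietoris, so does a finite union of such invariant open sets. The ideal of $Y^{\Gm}$ is generated by functions of non-zero weight, so this applies to $Y-Y^{\Gm}$. It applies likewise to the complement of the zero section in the normal bundle $V$ of $Y^{\Gm}$. Hence
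\[Y_+\to Y/(Y-Y^{\Gm})\qquad\text{and}\qquad Y^{\Gm}_+\to V/(V-0)\]
are equivalences in $\cT^g(X)$. Homotopy purity identifies the two targets, compatibly with the maps from $Y^{\Gm}_+$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main.1}(ii).}
We work with affine $X$ in $\Sm_S$, which is enough to define maps of sheaves. Put $\cP^g=\pic(\SH^{\Gm}\to\cT^g)$. The functor $\Phi$ inverts $a_{\cE\cL}$, so the map $K\to\Lin$ lifts to $J:K\to\cP^g$ as in Definition~\ref{def.J}. By Proposition~\ref{fixed},
\[\pic\,\SH^{\Gm}\simeq\cP^g\oplus\pic\,\SH.\]
Projection gives a map $\Lin_0\to\cP^g_0$ under $\tilde K$ between the Zariski locally trivial parts.

In $\KGL^{\Gm}$-modules, the endomorphism ring of the unit is $H=\mathbf K(X)\otimes A$. By compactness and the Thom isomorphisms, it becomes $H\otimes_AB$ in $\cT^g(X)$, where $W$ is now generated by all $1-t^n$. So Proposition~\ref{excision} applies again. The construction used for (i) gives $r:\cP^g_0\to\tilde K$ with $rJ=-1$ on $\tilde K_0$. By (K3), $rJ$ is an equivalence.

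This gives a retraction of $\tilde K\to\Lin_0$. Since $\Lin/\Lin_0=\Z$, it extends to $\Lin$ by the same pushout as before. The last assertions hold because $\Lin(X)$ is a union of components of the Picard spectrum. \qed

\section{\bf The Segal--Becker splittings: proof of Theorem~\ref{main.2}}

Fix a base $S$, and let $\pi:S\times\BGm\to S$ be the projection. For $E\in\MS(S)$ put
\[E^h=\pi_*\pi^*E,\qquad E^t=\colim_n\pi_*(E\otimes S^{n\cL}),\qquad I(E)=E^t/E^h=\colim_n\pi_*(E\otimes Z^{n\cL}).\]
Because $S^{\infty\cL}$ is an algebra, $E^h\to E^t$ is a transformation of lax symmetric monoidal functors. The sections of $E^h$ and $E^t$ over $X\in\Sm_S$ are the spectra of maps $\one\to E$ in $\cB(X)$ and in $\cT(X)$. So \eqref{loop} gives an inclusion of components
\begin{equation}\label{incl}
\Omega\,\Sph\hookrightarrow\Omega^{\infty+1}I(\one)
\end{equation}
of sheaves of spaces on $\Sm_S$.

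By Bott periodicity, equivalences of $\KGL$-modules are detected on sections over smooth schemes. Hence $\KGL^t=\KGL^h\otimes_AB$, with $W$ generated by $1-t$. Proposition~\ref{excision}(i) then gives $I(\KGL)\simeq(\KGL\otimes C)/\KGL$. So the maps $\res$ of \eqref{res} come from a map of $\KGL$-modules
\[\res:I(\KGL)\to\KGL.\]
Let $\lambda':\KGL\otimes\T\otimes\PP^\infty_+\to\KGL$ be the linear extension of $\lambda$, composed with the periodicity equivalence $\theta_\cO\mapsto1$.

\begin{proposition}\label{key}
\begin{enumerate}[\rm(i)]
\item There is a map $\rho:I(E)\to E\otimes\T\otimes\PP^\infty_+$, natural in $E$, such that $\lambda'\rho\simeq\res$ for $E=\KGL$.
\item For regular $S$ the same holds in $\SH(S)$. There $\rho$ can be chosen to be an equivalence for $E=\one$.
\end{enumerate}
\end{proposition}

We postpone the proof to section 4 and first draw the consequences.

\vskip .2cm
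\noindent{\bf Proof of Theorem~\ref{main.2}.}
(i) Consider the composite
\begin{equation}\label{composite}
\Omega K\xrightarrow{\Omega J}\Omega\,\Sph\hookrightarrow\Omega^{\infty+1}I(\one)\xrightarrow{\ \rho\ }\Omega Q(\T\wedge\PP^\infty_+)\xrightarrow{\ \lambda\ }\Omega K.
\end{equation}
Apply the naturality of $\rho$ to the unit $\one\to\KGL$. By Proposition~\ref{key}(i), the last two arrows compose to the map induced by $I(\one)\to I(\KGL)$ and $\res$. By \eqref{r.res}, the last three arrows compose to $\Omega r$. So \eqref{composite} is $\Omega(rJ)$, which is an equivalence. This gives the second section in the theorem.

For $E\in\MS(S)$, the map $\partial$ of (M2) induces a natural map
\[\partial^*:\Omega_{\Gm}\Omega^{\infty+1}(\T\otimes E)\to\Omega^\infty E,\]
which has a section. Compose the section for $E=\KGL$, then $\Omega_{\Gm}$ of the section just constructed, and then $\partial^*$ for $E=\PP^\infty_+$. By the naturality of $\partial^*$, the result is a pointed section $\sigma:K\to Q(\PP^\infty_+)$ of $\lambda$.

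The functor $X\mapsto\Omega^\infty\Gamma(X,\PP^\infty_+)$ is a sheaf on all schemes. By (K2), the section over $\Z$ and the homotopy $\lambda\sigma\simeq\mathrm{id}$ extend to all schemes.

(ii) Repeat the construction of $\Sph$, $J$ and $r$ on $\Sm_S$, with $\SH$ in place of $\MS$. Then $rJ$ is an equivalence by (K3). Define a sheaf of connective spectra
\[\mathcal G=\tau_{\geq0}\,\Omega_{\Gm}\Omega\,\Sph.\]
The map $r$ induces a map of spectra $\mathcal G\to\tau_{\geq0}\Omega_{\Gm}\Omega K\simeq K$, and $J(rJ)^{-1}$ induces a section of it.

In $\SH$ both $\partial$ and $\rho$ are equivalences. So \eqref{incl} identifies the underlying sheaf of spaces of $\mathcal G$ with a union of components of $Q^{\mathbb A^1}(\PP^\infty_+)$. As in (i), it identifies $\mathcal G\to K$ with $\lambda$.

It remains to see which components occur. A section of $Q^{\mathbb A^1}(\PP^\infty_+)$ over $X$ determines an endomorphism $u$ of $\one$ over $X\times\Gm\times\BGm$, which is the identity over $1\in\Gm$. The section lies in $\mathcal G$ exactly when $u$ is invertible. This condition is Nisnevich local on $X$, so $\mathcal G$ contains $Q^{\mathbb A^1}_0(\PP^\infty_+)$. Passing to the locally trivial components of $\mathcal G$ and of $K$ gives the first assertion.

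The invertibility of $u$ can be tested after pull-back to the residue fields $F$ of $X\times\Gm$. There $u$ is an element of $\mathrm{GW}(F)$, by Morel's theorem (see \cite[Theorem 10.12]{BH}). Its rank is the rank of the image of $u$ in $K_0(X\times\Gm)$. This rank is locally constant, and hence equal to $1$. If $F$ is not formally real, elements of rank zero in $\mathrm{GW}(F)$ are nilpotent, so $u$ is invertible. This proves the last assertion. \qed

\begin{corollary}\label{cor.JP}
The inclusion $\tilde K\to K$ factors, naturally on all schemes, through the map $Q(\PP^\infty)\to K$ that classifies $\cO(1)-\cO$. In particular, $Q^{\mathbb A^1}(\BGm)\to\BGL$ has a section over every regular base.
\end{corollary}
\begin{proof}
Use $\PP^\infty_+\simeq\one\oplus\PP^\infty$ to write $\sigma=(\sigma',\sigma'')$. It is enough to show that the composite $\varphi$ of $\sigma'$ with the unit $\Omega^\infty\one\to K$ is null on $\tilde K$. By (K2), (K3) and Jouanolou's trick, we need only show that $\varphi(\xi)=0$ for classes $\xi$ of rank zero on a Grassmannian $\mathrm{Gr}$ over $\Z$.

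Complex realization identifies $K_0(\mathrm{Gr})$ with the torsion-free group $\mathrm{KU}^0(\mathrm{Gr}(\mathbb C))$. The class $\varphi(\xi)$ comes from stable cohomotopy in degree zero, whose reduced part is finite. So $\varphi(\xi)$ is an integer. Restricting to a point shows that it equals $\varphi(0)=0$.
\end{proof}

\begin{remark}\label{sharp}
For the usual infinite loop structure, $\lambda:Q^{\mathbb A^1}(\PP^\infty_+)\to K$ has no infinite loop section $s$, even on sections over $\mathbb C$. Indeed, let $\eta\in\pi_1\mathbb S$ be the Hopf class. The group $K_1(\mathbb C)$ is divisible, so $\eta\cdot s(1)=s(\eta\cdot1)$ would be divisible by $2$. But complex realization, followed by $\mathbb{CP}^\infty_+\to S^0$, sends $s(1)$ to $1$. It therefore sends $\eta\cdot s(1)$ to $\eta$, which is not divisible by $2$.
\end{remark}

\section{\bf The Tate construction and infinite projective space}

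\subsection{}
We now prove Proposition~\ref{key}. Put $N(E)=\pi_*(E\otimes Z^\cL)$. Let $p:\PP^{n-1}\to S$ be the projection, and let $\ell=\cO(1)$. We use the letters $p$ and $\pi$ also for their base changes.

Pull back the counit $\pi^*N(E)\to E\otimes Z^\cL$ along the map $\PP^{n-1}\times\BGm\to S\times\BGm$ that classifies $\ell\cL$. Then compose with the map induced by the surjection $\cO^n\to\ell$. This gives
\begin{equation}\label{pre.nu}
N(E)\to E\otimes Z^{\ell\cL}\to E\otimes Z^{n\cL}\qquad\text{over }\PP^{n-1}\times\BGm.
\end{equation}
By adjunction we obtain
\[\nu_n:N(E)\otimes\PP^{n-1}_+\to\pi_*(E\otimes Z^{n\cL}).\]
On the hyperplane $\PP^{n-1}\subset\PP^n$, the surjection $\cO^{n+1}\to\ell$ factors through $\cO^n$. So the $\nu_n$ are compatible. Their colimit is a map $\nu:N(E)\otimes\PP^\infty_+\to I(E)$, natural in $E$.

\begin{proposition}\label{nu}
The map $\nu$ is an equivalence.
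\end{proposition}
\begin{proof}
By construction, $\nu_n$ is the composite
\[p_\sharp p^*N(E)\to p_\sharp\pi_*(E\otimes Z^{\ell\cL})\to\pi_*p_\sharp(E\otimes Z^{\ell\cL})\to\pi_*(E\otimes Z^{n\cL}).\]
We show that each arrow is an equivalence.

Smooth base change gives $p^*N(E)\simeq\pi_*(E\otimes Z^\cL)$ over $\PP^{n-1}$. Tensoring with $\ell$ is an automorphism of $\PP^{n-1}\times\BGm$ over $\PP^{n-1}$, and it pulls $\cL$ back to $\ell\cL$. So the first arrow is an equivalence.

By (M3), $p_\sharp$ has a left adjoint, and this adjunction commutes with base change. The adjunction therefore passes to the limits that define the categories over $\BGm$, and the left adjoint commutes with $\pi^*$. Taking right adjoints shows that the exchange map $p_\sharp\pi_*\to\pi_*p_\sharp$ is an equivalence. This is the second arrow.

For the third arrow, let $\cW$ be any vector bundle, and let $q$ be the projection of $\PP(\cW)$. The surjection $\cW\to\cO(1)$ induces a map
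\[\PP_{\PP(\cW)}(\cO(1)\oplus\cO)\to\PP(\cW\oplus\cO).\]
This is the blow-up of the zero section. Its exceptional divisor is the zero section of the source, and it is an isomorphism on the divisors at infinity. By blow-up excision, it becomes an equivalence after the zero sections and the divisors at infinity are collapsed. That is, $q_\sharp Z^{\cO(1)}\to Z^\cW$ is an equivalence. For $\cW=n\cL$ we have $\PP(\cW)=\PP^{n-1}\times\BGm$, with universal quotient $\ell\cL$. Now tensor with $E$ and apply $\pi_*$.
\end{proof}

\subsection{}
\noindent{\bf Proof of Proposition~\ref{key}.}
(i) By (M2) we may choose a retraction $\epsilon:Z^\cO\to\T$ of the map $\T=S^\cO\to Z^\cO$. Let $e:S\to S\times\BGm$ classify the trivial line bundle. Restriction along $e$, followed by $\epsilon$, gives
\[\mathrm{ev}:N(E)\to E\otimes Z^\cO\to E\otimes\T.\]
Define $\rho=(\mathrm{ev}\otimes\mathrm{id})\circ\nu^{-1}$.

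Let $E=\KGL$, so that all these maps are $\KGL$-linear. By (M4), $N(\KGL)$ is the cofiber of $1-t$ on $\KGL^h$. It is therefore free on the image $\bar\theta$ of $\theta_\cL$. By Proposition~\ref{nu}, $I(\KGL)\simeq\KGL\otimes\PP^\infty_+$. The tower $K_1(\PP^{n-1}_S)$ has surjective transition maps. So a linear map $I(\KGL)\to\KGL$ is determined up to homotopy by the images of the classes $\nu_n(\bar\theta)$ in $K_0(\PP^{n-1}_S)$. We compute these images for both maps.

Since $\epsilon$ is a retraction, $\mathrm{ev}(\bar\theta)=\theta_\cO$. So $\lambda'\rho$ sends $\nu_n(\bar\theta)$ to $\ell$.

By \eqref{pre.nu}, $\nu_n(\bar\theta)$ is represented by the image $f\in\pi_0\Gamma(\PP^{n-1},\KGL^t)$ of $\theta_{\ell\cL}$ under $S^{\ell\cL}\to S^{n\cL}\to S^{\infty\cL}$. This map sends $a_{\ell\cL}=(1-\ell t)\theta_{\ell\cL}$ to $1$. Therefore
\[f=\frac1{1-\ell t}=\sum_{i=0}^{n-1}(\ell-1)^i\frac{t^i}{(1-t)^{i+1}},\]
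where we use $(\ell-1)^n=0$. The right side lies in $K_0(\PP^{n-1}_S)\otimes C_0$, so $\res(f)=f'(0)=\ell$. Hence $\lambda'\rho\simeq\res$.

(ii) The arguments above apply unchanged in $\SH$, for any choice of $\epsilon$. The map $e$ is the complement of the zero section of $\cL$. So in $\SH$ there is a cofiber sequence $e_\sharp\one\to\one\to S^\cL$. Applying $\underline{\mathrm{Hom}}(-,S^\cL)$ gives a cofiber sequence
\[\one\xrightarrow{a_\cL}S^\cL\to e_*e^*S^\cL,\]
in which the second map is the unit. Thus $Z^\cL\simeq e_*\T$. Choose for $\epsilon$ the counit $e^*e_*\T\to\T$, which is a retraction by the triangle identity. Then $\mathrm{ev}:\pi_*e_*\T\to\T$ is the counit for $\pi e=\mathrm{id}$. It is an equivalence, and hence so is $\rho$. \qed

\end{document}
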